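# Iterated toric descent over geometric global fields stops after exactly two steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a geometric global field, Gambardella and Linh showed that iterating toric descent gives nothing new when the geometric Picard group is finitely generated. We determine what happens without this hypothesis. For every smooth variety, all iterates from the second onward coincide with the algebraic Brauer–Manin obstruction on torsors under quasi-trivial tori. The second step is needed: over every geometric global field it rules out rational points on a smooth projective variety that survives descent under all linear groups. We also prove that descent is the only obstruction for homogeneous spaces with arbitrary stabilizers, and that toric descent does not suffice for them.

## 1. Introduction

A *geometric global field* $K$ is a finite extension of $\mathbb C((t))(x)$ (type (a)) or of $\mathbb C((x,y))$ (type (b)). Its *places* are the closed points of a Dedekind scheme $C$. In type (a), $C$ is the regular projective curve with function field $K$. In type (b), it is the punctured spectrum of the integral closure of $\mathbb C[[x,y]]$ in $K$. We write $\mathbb A$ for the adeles of $K$.

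A point $x\in X(\mathbb A)$ *survives* a torsor $Y\to X$ under a linear group $G$ if the family $([Y_{x_v}])_v$ comes from $H^1(K,G)$. Equivalently, $x$ lifts to an adelic point of a twist $Y^\sigma$ [GL, Lemma 4.4]. The sets $X(\mathbb A)^{\rm desc}$, $X(\mathbb A)^{\rm mult}$ and $X(\mathbb A)^{\rm tor}$ consist of the points surviving all torsors under linear groups, groups of multiplicative type and tori, respectively.

Put $X(\mathbb A)^{(0)}=X(\mathbb A)$ and
$$X(\mathbb A)^{(n+1)}=\bigcap_{f}\ \bigcup_{\sigma\in H^1(K,T)}f^\sigma\big(Y^\sigma(\mathbb A)^{(n)}\big),$$
where $f:Y\to X$ runs over torsors under tori $T$. Thus $X(\mathbb A)^{(1)}=X(\mathbb A)^{\rm tor}$ and $X(\mathbb A)^{(2)}=X(\mathbb A)^{\rm tor,tor}$. A *qt-torsor* is a torsor under a quasi-trivial torus. Put
$$X(\mathbb A)^\star=X(\mathbb A)^{{\rm qt},\operatorname{Br}_1}=\bigcap_{f:Y\to X\text{ qt-torsor}}f\big(Y(\mathbb A)^{\operatorname{Br}_1}\big).$$
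All these sets are functorial in $X$.

### Known results

Over number fields, Cao [Cao] proved that iterated descent equals descent, answering a question of Poonen. Over geometric global fields, the best results are those of Gambardella and Linh [GL], which build on [CTH], [Izq] and [ILA]. Let $X$ be smooth and geometrically integral.

* One has
$$X(\mathbb A)^{\rm tor,tor}\subseteq X(\mathbb A)^\star\subseteq X(\mathbb A)^{\rm mult}=X(\mathbb A)^{\rm tor}.\tag{1}$$
Both inclusions are equalities if $\operatorname{Pic}\bar X$ is finitely generated [GL, Theorems 4.2 and B].
* Let $X$ be a homogeneous space of a connected linear group $G$, with geometric stabilizer $\bar H$. Assume that $\bar H$ is connected, or that $G^{\rm ss}$ is simply connected and $\bar H/\bar H^{\rm ssu}$ is commutative. Here $\bar H^{\rm ssu}$ is the common kernel of the characters of $\bar H^\circ$. Then $X(\mathbb A)^{\rm tor}\ne\emptyset$ implies $X(K)\neq\emptyset$, by [GL, Theorem A] and its corollary.

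### New results

Let $K$ be any geometric global field. The first two theorems settle both inclusions in (1).

**Theorem 1.** *For every smooth geometrically integral $K$-variety $X$ and every $n\ge2$,*
$$X(\mathbb A)^{(n)}=X(\mathbb A)^{\rm tor,tor}=X(\mathbb A)^{{\rm qt},\operatorname{Br}_1}.$$

**Theorem 2.** *There is a smooth projective geometrically integral $K$-variety $X$ with*
$$X(\mathbb A)^{\rm desc}\neq\emptyset\qquad\text{and}\qquad X(\mathbb A)^{\rm tor,tor}=\emptyset .$$
*If $K$ is the function field of the Tate curve $\mathbb G_m/t^{\mathbb Z}$, one can take $X$ to be a threefold.*

So the second inclusion in (1) can be strict. Moreover, the analogue of Cao's theorem fails over every geometric global field, even as an obstruction to the existence of rational points.

The third theorem removes all hypotheses on stabilizers.

**Theorem 3.** *(a) Let $X$ be a homogeneous space of a connected linear $K$-group, with arbitrary stabilizers. Suppose that some adelic point survives all torsors under groups whose identity component is a torus. Then $X(K)\ne\emptyset$. In particular, $X(\mathbb A)^{\rm desc}\neq\emptyset$ implies $X(K)\ne\emptyset$.*

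*(b) There is a homogeneous space $X$ of a simply connected semisimple $K$-group, with finite stabilizers, such that $X(K)=\emptyset$ and $X(\mathbb A)^{(n)}=X(\mathbb A)\neq\emptyset$ for all $n$.*

The main difficulty is that the lifts of an adelic point to a torsor under a torus do not form a compact set. For Theorem 1 we replace compactness by a finite-rank statement about Galois symbols (§3). For Theorem 2 we exploit the lack of compactness: descent allows a certain parameter to lie in $\hat{\mathbb Z}$, whereas the second step forces it into $\mathbb Z$.

## 2. Results used

We identify $\mu_n$ with $\mathbb Z/n$ using $e^{2\pi i/n}$, and write $(\cdot)_n$ for Kummer classes. Signs that play no role are omitted. The following facts also apply to all finite extensions of $K$.

**(F1)** The field $K$ has cohomological dimension 2. Each residue field $\kappa_v$ is isomorphic to $\mathbb C((s))$. There are isomorphisms ${\rm inv}_v:\operatorname{Br}K_v\cong\mathbb Q/\mathbb Z$, compatible with corestriction. The invariant of $(a)_n\cup(b)_n$ is $\frac1n\operatorname{ord}_{\kappa_v}\partial_v(a,b)$, where $\partial_v$ is the tame symbol. The sequence
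$$\operatorname{Br}K\to\bigoplus_v\operatorname{Br}K_v\to\mathbb Q/\mathbb Z\to0$$
is exact ([CTH, Prop. 2.1], [Izq, Thm. 1.6]).

**(F2)** Let $U\subseteq C$ be dense open, and let $F$ be a finite étale commutative $U$-group with Cartier dual $F'$. Then $H^i(U,F)$ is finite and dual to $H_c^{3-i}(U,F')$ ([CTH], [Izq]).

Consequently, a family $(a_v)\in\prod H^1(K_v,F)$ that is unramified over a dense open $U_0$ and orthogonal to $H^1(K,F')$ is global. Indeed, for each $U\subseteq U_0$, duality gives a class in the finite group $H^1(U_0,F)$ that agrees with $(a_v)$ outside $U$. One class then works for all $U$. In particular, points of $X(\mathbb A)^{\operatorname{Br}_1}$ survive all finite commutative torsors.

**(F3)** If $x\in X(\mathbb A)^{\rm tor}$, $Y\to X$ is a qt-torsor and $\alpha\in\operatorname{Br}_1Y$, then some lift of $x$ is orthogonal to $\alpha$ [ILA, Thm. 6.4]. In particular $X(\mathbb A)^{\rm tor}\subseteq X(\mathbb A)^{\operatorname{Br}_1}$, which gives the first inclusion in (1).

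**(F4)** A $K$-torsor under a torus has a rational point if it has an adelic point orthogonal to the everywhere locally constant algebraic Brauer classes ([CTH, Cor. 8.3], [Izq]).

**(F5)** The fields $K$ and $K_v$ are good fields of cohomological dimension 2: period equals index over their finite extensions, and Serre's Conjecture II holds (see [ILA, §2] for $K$). We use two consequences.

1. Let $W$ be a homogeneous space of a connected linear $K$-group with connected stabilizers. If $H^2(K,S)\to H^2(W,S)$ is injective for all tori $S$, then $W(K)\neq\emptyset$. This follows from [BCTS, Thm. 3.8], because the elementary obstruction of a smooth compactification of $W$ lies in such a kernel.
2. Let $1\to S\to H\to G\to1$ be a flasque resolution of a connected reductive group, and let $Q$ be the maximal toric quotient of $H$. For $F=K$ or $K_v$, the boundary map is a bijection $H^1(F,G)\to\ker\big(H^2(F,S)\to H^2(F,Q)\big)$ [CT, §8].

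The next lemma is essentially [GL, Cor. 3.9]. We recall the proof.

**Lemma 2.1.** *If $X(\mathbb A)^\star$ or $X(\mathbb A)^{\rm tor}$ is nonempty, then $H^2(K,M)\to H^2(X,M)$ is injective for every group $M$ of multiplicative type.*

*Proof.* Let $e$ be in the kernel. Using a field that splits $M$ and kills $e$, embed $M$ in a quasi-trivial torus $Q$ in which $e$ dies. Then $e$ is the boundary of a $K$-torsor $E$ under $Q/M$. Since $e$ dies on $X$, we have $X\times E=Y/M$ for a $Q$-torsor $Y\to X$. This gives a morphism $Y\to E$.

By the definition of $\star$, or by (F3), each locally constant class in $\operatorname{Br}_1E$ is orthogonal to some adelic point of $E$, hence to all of them. By (F4), $E$ is trivial, so $e=0$. ∎

## 3. Galois symbols on an abelian variety have finite rank

**Lemma 3.1.** *Let $U\subseteq C$ be dense open and let $f:U\to B$ be a $\mathbb C$-morphism to a smooth complex variety. There are a finite CW complex $M$, a continuous map $g:M\to B(\mathbb C)$, and isomorphisms*
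$$H^i(U,f^*F)\cong H^i(M,g^*F)$$
*for finite local systems $F$ on $B$. They are natural in $F$ and compatible with pullback from $H^i(B,F)=H^i(B(\mathbb C),F)$.*

*Proof.* Let $\bar B$ be a normal crossings compactification of $B$. Choose a regular projective model $\mathcal X$ of $K$, over $\mathbb C[[t]]$ or $\mathbb C[[x,y]]$, such that $\mathcal X\setminus U$ is a strict normal crossings divisor and $f$ extends to $\mathcal X\to\bar B$. Give $\mathcal X$ and $\bar B$ their boundary log structures. Give the reduced closed fibre $Z\subset\mathcal X$ the induced log structure.

The sheaf $F$ extends to a locally constant sheaf on the Kummer étale site of $\bar B$. There are natural isomorphisms
$$H^i(U,F)\xleftarrow{\sim}H^i(\mathcal X_{\text{két}},F)\xrightarrow{\sim}H^i(Z_{\text{két}},F)\xrightarrow{\sim}H^i(Z^{\log},F).$$
They are given, in order, by logarithmic purity, proper base change and the Kato–Nakayama comparison theorem ([Ill, §§5–7], [KN]). The Kato–Nakayama space $M=Z^{\log}$ is a compact 3-manifold with boundary. Take for $g$ the map $Z^{\log}\to\bar B^{\log}\simeq B(\mathbb C)$. ∎

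Let $J$ be an abelian variety over $K$. For $L/K$ finite, $P\in J(L)$ and $b\in L^*$, put
$$[P,b]_L=\big(\operatorname{cor}_{L/K}((P)_n\cup(b)_n)\big)_n\in\varprojlim_nH^2(K,J[n]).$$

**Proposition 3.2.** *The group generated by all the $[P,b]_L$, for all $L$, has finite rank.*

*Proof.* Let $J$ have good reduction over a dense open $U_0\subseteq C$. Fix a prime $\ell$. By (F2), the $\mathbb Z_\ell$-module $H^2(U_0,T_\ell J)$ has finite rank $d$. We show that any $d+1$ symbols $[P_i,b_i]_{L_i}$ are $\mathbb Z$-linearly dependent.

Spread $J$, the $L_i$, the $P_i$ and the $b_i$ out over the spectrum $B$ of a smooth finitely generated $\mathbb C$-subalgebra of $K$. We obtain an abelian scheme, finite étale covers $B_i\to B$, and a section and a unit over each $B_i$. Let $\Lambda$ be the local system of period lattices on $B(\mathbb C)$.

By the exponential sequences, $P_i$ and $b_i$ define classes in $H^1(B_i(\mathbb C),\Lambda)$ and $H^1(B_i(\mathbb C),\mathbb Z)$. The transfer of their cup product is a class $\xi_i\in H^2(B(\mathbb C),\Lambda)$ that induces $[P_i,b_i]_{L_i}$. Extend $\operatorname{Spec}K\to B$ to a morphism $U\to B$ with $U\subseteq U_0$. Let $\xi_{i,\ell}\in H^2(U,T_\ell J)$ be the image of $\xi_i$.

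Let $w$ be a place of $L_i$ above $v\in U_0\setminus U$. The group $J(L_{i,w})$ has a divisible subgroup of finite index. Indeed, it surjects onto $J(\kappa_w)$ with divisible kernel, and the $\mathbb C[[s]]$-points of the identity component of the Néron model of $J_{\kappa_w}$ form a divisible group. So $\xi_{i,\ell}$ becomes torsion in $H^2(K_v,T_\ell J)$.

By the localization sequence, a nonzero multiple of each $\xi_{i,\ell}$ comes from $H^2(U_0,T_\ell J)$. The $\xi_{i,\ell}$ are therefore $\mathbb Q_\ell$-linearly dependent.

By Lemma 3.1, $H^2(U,T_\ell J)=H^2(M,g^*\Lambda)\otimes\mathbb Z_\ell$, and $H^2(M,g^*\Lambda)$ is finitely generated. Hence the $g^*\xi_i$ satisfy a nontrivial relation over $\mathbb Z$. By Lemma 3.1 again, this same relation holds in $H^2(U,J[n])$ for every $n$. ∎

## 4. Proof of Theorem 1

In this section all varieties are smooth and geometrically integral.

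### 4.1. Brauer groups of torsors

Let $D_X=\tau_{\le1}R\Gamma(\bar X,\mathbb G_m)$, a complex of Galois modules. Then $H^1(L,D_X)=\operatorname{Pic}X_L$ and $H^2(K,D_X)=\operatorname{Br}_1X$. For a torus $T$ we have $H^1(X,T)=\operatorname{Hom}(\hat T,D_X[1])$ [HSk, Prop. 8.1].

Let $f:Y\to X$ be a $T$-torsor. The sheaf $f_*\mathbb G_m$ is an extension of $\hat T$ by $\mathbb G_m$ with class $\pm[Y]$ [CTS, Props. 1.4.2, 1.4.3]. Also $R^1f_*\mathbb G_m=0$ and $H^1(\bar X,\hat T)=0$. This gives a distinguished triangle
$$D_X\to D_Y\to\hat T\xrightarrow{\pm[Y]}D_X[1].$$
Hence $\operatorname{Pic}\bar Y$ is the cokernel of the *type* $\hat T\to\operatorname{Pic}\bar X$, and there are exact sequences
$$\operatorname{Pic}X_L\to\operatorname{Pic}Y_L\to H^1(L,\hat T),\tag{2}$$
$$\operatorname{Br}_1X\to\operatorname{Br}_1Y\xrightarrow{\varphi}H^2(K,\hat T)\xrightarrow{\delta_Y}H^3(K,D_X)\to H^3(K,D_Y).\tag{3}$$
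The map $\delta_Y$ is induced by $[Y]$, so it is additive in $[Y]$ and functorial in $X$ and $T$.

Write $\langle\ ,\ \rangle$ for sums of local invariants. By [HW, Prop. 2.3(iv)],
$$\langle q\cdot y,\alpha\rangle=\langle y,\alpha\rangle+\langle q,\varphi(\alpha)\rangle\qquad(q\in T(\mathbb A),\ y\in Y(\mathbb A),\ \alpha\in\operatorname{Br}_1Y).\tag{4}$$

Let $Q=\operatorname{Res}_{A/K}\mathbb G_m$ be quasi-trivial. Adelic points lift to any $Q$-torsor, and $Q(\mathbb A)$ acts simply transitively on the lifts. The group $H^2(K,\hat Q)=A^*\otimes\mathbb Q/\mathbb Z$ is divisible. By (F1), for $q\in Q(\mathbb A)$, $b\in A^*$ and $r\in\mathbb Q/\mathbb Z$,
$$\langle q,b\otimes r\rangle=(q,b)\,r,\qquad\text{where }(q,b)=\sum_w\operatorname{ord}_{\kappa_w}\partial_w(q_w,b)\in\mathbb Z.\tag{5}$$
It is essential below that $(q,b)$ lies in $\mathbb Z$ and not merely in $\hat{\mathbb Z}$.

**Lemma 4.1.** *The cokernel $\Omega(Q)$ of $Q(\mathbb A)\to\operatorname{Hom}(H^2(K,\hat Q),\mathbb Q/\mathbb Z)$ is torsion-free.*

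*Proof.* Suppose $n\epsilon=\langle q,\cdot\rangle$. Then $(q)_n$ is orthogonal to $H^1(A,\mathbb Z/n)$. By (F2), $q=aq_1^n$ with $a\in A^*$ and $q_1\in Q(\mathbb A)$. Thus $n\epsilon=n\langle q_1,\cdot\rangle$. Since $H^2(K,\hat Q)$ is divisible, $\epsilon=\langle q_1,\cdot\rangle$. ∎

### 4.2. Lifting to qt-torsors

Let $X^c$ be a smooth compactification of $X$, with Picard variety $J$. Let $\operatorname{Pic}^0\bar X$ be the image of $J(\bar K)$ in $\operatorname{Pic}\bar X$. It is divisible, and $N=\operatorname{Pic}\bar X/\operatorname{Pic}^0\bar X$ is finitely generated.

Call a qt-torsor *algebraically trivial* if its type takes values in $\operatorname{Pic}^0\bar X$. Let $I\subseteq H^3(K,D_X)$ be the sum of the images of $\delta_Y$ over all such torsors $Y$.

**Lemma 4.2.** *There are an algebraically trivial qt-torsor $Y_0$, under $\operatorname{Res}_{A_0/K}\mathbb G_m$, and $b_1,\dots,b_d\in A_0^*$ such that $I=\sum_i\delta_{Y_0}(b_i\otimes\mathbb Q/\mathbb Z)$.*

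*Proof.* By Shapiro's lemma, $I$ is generated by the images of the maps
$$\{\mathcal L,b\}_L:\mathbb Q/\mathbb Z\to H^3(K,D_X),\qquad r\mapsto\operatorname{cor}_{L/K}\big(\mathcal L\cup(b\otimes r)\big).$$
Here $b\in L^*$, and $\mathcal L\in\operatorname{Pic}X_L$ has geometric class in $\operatorname{Pic}^0\bar X$. A homomorphism from $\mathbb Q/\mathbb Z$ has the same image as its nonzero multiples. So it suffices to show that these maps generate a group of finite rank. We then take for $Y_0$ the fibre product of the torsors attached to a maximal independent family.

Enlarging $L$ multiplies $\{\mathcal L,b\}_L$ by the degree of the extension. We may therefore assume that $\mathcal L$ comes from a line bundle on $X^c_L$ with class $P\in J(L)$.

By (F1), $H^i(K,\mathbb G_m)=0$ for $i\geq3$, so $H^3(K,D_{X^c})=H^2(K,\operatorname{Pic}\bar X^c)$. The class $b\otimes\frac1n$ is the Bockstein of $(b)_n$. Hence $P\cup(b\otimes\frac1n)\in H^2(L,J)$ is, up to a fixed sign, the image of $(P)_n\cup(b)_n$. Every relation among the $[P,b]_L$ thus holds among the $\{\mathcal L,b\}_L$, and Proposition 3.2 applies. ∎

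Call a qt-torsor $Y\to X$ under $Q$ *large* if it has $Y_0$ as a factor and $\hat Q\to N$ is surjective. Every qt-torsor is a factor of a large one.

Let $Y$ be large and let $Y'$ be any qt-torsor, under $Q'$. Rational representations of finite groups are semisimple. So some multiple $m\geq1$ of $\hat Q'\to N$ lifts to a map $\hat\psi:\hat Q'\to\hat Q$, dual to a morphism $\psi:Q\to Q'$. Then $m[Y']-\psi_*[Y]$ is algebraically trivial, and
$$m\,\delta_{Y'}\equiv\delta_Y\circ\hat\psi\pmod I.\tag{6}$$
Since $I\subseteq\operatorname{im}\delta_Y$ and $H^2(K,\hat Q')$ is divisible, we get
$$\operatorname{im}\delta_{Y'}\subseteq\operatorname{im}\delta_Y.\tag{7}$$

By (2), every qt-torsor over $Y$ is pulled back from $X$. Combining this with (3) and (7) gives the following.

**Lemma 4.3.** *If $Y$ is large, then $\operatorname{Pic}\bar Y$ is divisible and $\delta_V=0$ for every qt-torsor $V\to Y$.* ∎

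**Proposition 4.4.** *If $x\in X(\mathbb A)^\star$ and $Y\to X$ is a qt-torsor, then $x$ lifts to $Y(\mathbb A)^\star$.*

*Proof.* By functoriality we may assume that $Y$ is large. By (3) and (4), the lifts of $x$ in $Y(\mathbb A)^{\operatorname{Br}_1}$ form one orbit of the group
$$B=\{q\in Q(\mathbb A):\ q\perp\ker\delta_Y\}.$$
Each $q\in B$ defines a functional $\phi_q$ on $\operatorname{im}\delta_Y$ by $\phi_q(\delta_Yc)=\langle q,c\rangle$. Let $B^0=\{q\in B:\phi_q(I)=0\}$. By Lemma 4.2 and (5), $B^0$ is the kernel of
$$B\to\mathbb Z^d,\qquad q\mapsto\big((q,b_i)\big)_i.$$
So $B/B^0$ has finite rank.

Let $Y'\to X$ be a qt-torsor under $Q'$. Let $S(Y')\subseteq Y(\mathbb A)$ be the set of lifts of $x$ that lift further to $(Y\times_XY')(\mathbb A)^{\operatorname{Br}_1}$. It is nonempty because $x\in X(\mathbb A)^\star$.

By (7), a pair $(q,q')$ is orthogonal to the kernel of $\delta_{Y\times_XY'}=\delta_Y+\delta_{Y'}$ if and only if $q\in B$ and $\langle q',\cdot\rangle=\phi_q\circ\delta_{Y'}$. Hence $S(Y')$ is one orbit of
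$$B(Y')=\ker\big(B\to\Omega(Q'),\quad q\mapsto\phi_q\circ\delta_{Y'}\big).$$

By Lemma 4.1, $B/B(Y')$ is torsion-free. For $q\in B^0$, equation (6) gives $m\,\phi_q\circ\delta_{Y'}=\langle\psi(q),\cdot\rangle$. Therefore $B^0\subseteq B(Y')$.

Choose $Y'$ so that $B(Y')/B^0$ has minimal rank. For any qt-torsor $Y''$, the quotient $B(Y')/B(Y'\times_XY'')$ is torsion-free of rank zero, so it vanishes. Thus
$$S(Y')=S(Y'\times_XY'')\subseteq S(Y'').$$
Every qt-torsor over $Y$ has the form $Y\times_XY''$. So $S(Y')\subseteq Y(\mathbb A)^\star$. ∎

### 4.3. Lifting to torsors under arbitrary tori

For a variety $V$, let $\Pi_V=\pi_1(\bar V)^{\rm ab}$. Let
$$1\to\Pi_V\to\pi(V)\to\operatorname{Gal}(\bar K/K)\to1$$
be the corresponding quotient of $\pi_1(V)$. Say that $y\in V(\mathbb A)$ *comes from a section* if this sequence has a continuous section $s$ whose restriction at each $v$ is $\Pi_V$-conjugate to the section defined by $y_v$. The next lemma follows ideas of Harari and Stix [HSt].

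**Lemma 4.5.** *(a) Every $y\in V(\mathbb A)^\star$ comes from a section.*

*(b) If $y$ comes from a section and $\operatorname{Pic}\bar V$ is divisible, then $y\in V(\mathbb A)^{\operatorname{Br}_1}$.*

*Proof.* (a) The module $\Pi_V/n$ is finite. The class of the extension $\pi(V)/n\Pi_V$ in $H^2(K,\Pi_V/n)$ dies on $V$, so it vanishes by Lemma 2.1. A splitting defines a torsor over $V$ under $\Pi_V/n$, and $y$ survives it by (F2).

So $\pi(V)/n\Pi_V$ has a section with the required local restrictions. By (F2) there are only finitely many such sections. Pass to the inverse limit over $n$, both for the sections and for the local conjugating elements.

(b) Lift $\alpha\in(\operatorname{Br}_1V)[n]$ to $\beta\in H^2(V,\mu_n)$. Since $(\operatorname{Pic}\bar V)/n=0$, the class $\beta$ dies on $\bar V$. The rows $q=0,1$ of the Hochschild–Serre spectral sequences of $V$ and $\pi(V)$ agree, so $\beta$ comes from $H^2(\pi(V),\mu_n)$. Its pullback by $s$ is a global Brauer class with localizations $\alpha(y_v)$. Apply (F1). ∎

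**Lemma 4.6.** *Suppose that $\operatorname{Pic}\bar X$ is divisible, $x\in X(\mathbb A)^\star$, and $Z\to X$ is a torsor under a torus $T$. Then $x$ lifts to $Z^\sigma(\mathbb A)^{\operatorname{Br}_1}$ for some $\sigma$.*

*Proof.* Embed $T$ in a quasi-trivial torus $Q$. Choose a subtorus $T'$ such that $T\times T'\to Q$ is an isogeny, with kernel $F$. Put $W=Z\times T'$ and $Y=W/F$. Then $Y\to X$ is a $Q$-torsor. By Proposition 4.4 and Lemma 4.5(a), $x$ has a lift $y\in Y(\mathbb A)$ that comes from a section $s$.

Chern classes modulo $n$ vanish on $\bar X$. The Leray spectral sequence therefore gives
$$0\to H^1(\bar X,\mathbb Q/\mathbb Z)\to H^1(\bar Y,\mathbb Q/\mathbb Z)\to\hat Q\otimes\mathbb Q/\mathbb Z\to0,$$
and likewise for $W$. An isogeny induces a surjection on the right-hand terms. So $H^1(\bar Y,\mathbb Q/\mathbb Z)\to H^1(\bar W,\mathbb Q/\mathbb Z)$ is surjective, and $\Pi_W\to\Pi_Y$ is injective.

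Twist the $F$-torsor $W\to Y$ so that the image of $s$ fixes a point of its geometric fibre. Call the twist $W'$. By the injectivity just proved, the stabilizer of this point in $\pi(Y)$ is $\pi(W')$. So $s$ is a section of $\pi(W')$.

At each place, $s$ is conjugate to the section of $y_v$. The fixed point therefore defines a lift $w_v\in W'(K_v)$ of $y_v$ whose section is the restriction of $s$. The point $w=(w_v)$ is adelic because $W'\to Y$ is finite.

Since $\operatorname{Pic}\bar W$ is divisible, Lemma 4.5(b) gives $w\in W'(\mathbb A)^{\operatorname{Br}_1}$. Finally, $W'$ projects to a twist of $Z$. ∎

*Proof of Theorem 1.* We claim that each $x\in X(\mathbb A)^\star$ lifts, along any torsor $Z\to X$ under a torus, to $Z^\sigma(\mathbb A)^\star$ for some $\sigma$. By induction, the claim gives $X(\mathbb A)^\star\subseteq X(\mathbb A)^{(n)}$ for all $n$. For $n\ge2$ we also have $X(\mathbb A)^{(n)}\subseteq X(\mathbb A)^{(2)}\subseteq X(\mathbb A)^\star$ by (F3). So the claim proves the theorem.

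By Proposition 4.4 and functoriality, we may replace $X$ by a large qt-torsor over it. By Lemma 4.3, $\operatorname{Pic}\bar X$ is then divisible, and $\delta$ vanishes for all qt-torsors over $X$. After twisting $Z$, Lemma 4.6 gives a lift $z\in Z(\mathbb A)^{\operatorname{Br}_1}$. We show that $z\in Z(\mathbb A)^\star$.

Let $V\to Z$ be a qt-torsor under $Q$. By (2), some multiple $m[V]$ with $m\ge1$ is the pullback of a $Q$-torsor $V_0\to X$. So $m\delta_V=0$, and $\delta_V=0$ by divisibility.

Choose a lift $u\in V(\mathbb A)$ of $z$. By (3), there is a unique functional $\epsilon$ on $H^2(K,\hat Q)$ with $\langle u,\alpha\rangle=\epsilon(\varphi(\alpha))$ for all $\alpha\in\operatorname{Br}_1V$. The natural map $V\to V_0$ is equivariant for the $m$-th power map of $Q$. So the functional attached to the image of $u$ is $m\epsilon$.

Since $x$ lifts to $V_0(\mathbb A)^{\operatorname{Br}_1}$, equation (4) shows that $m\epsilon=0$ in $\Omega(Q)$. By Lemma 4.1, $\epsilon=0$ in $\Omega(Q)$. By (4), a translate of $u$ lies in $V(\mathbb A)^{\operatorname{Br}_1}$. ∎

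## 5. Proof of Theorem 2

### 5.1. A point on a Tate curve

Let $k=\mathbb C((t))$, with $\operatorname{val}(t)=1$. Let $E=\mathbb G_m/t^{\mathbb Z}$ be the Tate curve, with equation
$$u_1^2u_2+u_0u_1u_2=u_0^3+a_4u_0u_2^2+a_6u_2^3,\qquad a_4,a_6\in t\,\mathbb C[[t]].$$
Let $\mathcal A$ be the closed annulus $\frac13\le\operatorname{val}z\le\frac23$ over $k$.

**Lemma 5.1.** *There are a finite extension $L/K$, with Dedekind scheme $C_L$, an embedding $k\subset L$ and a point $P\in E(L)$ with the following properties.*

*(a) Each place $w$ of $L$ is of one of two kinds. Either $w$ is good, meaning that $k\subset\mathcal O_w$ and $n_w=[\kappa_w:k]$ is finite, or $P$ lies in a divisible subgroup of $E(L_w)$.*

*(b) There is a dominant $\mathbb C[[t]]$-morphism $\operatorname{Spec}\mathcal O(\mathcal A)\to C_L$ along which $P$ pulls back to the class of $z$.*

*Proof.* If $K=k(E)$, take $L=K$ and let $P$ be the generic point.

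In general, put $t=x$ in type (b). Choose a place at which $t$ is a unit. Its residue field is $k(t^{1/N})$ for some $N$. Adjoin $t^{1/N}$ to $K$ and rename it $t$. The resulting field $K'$ has a place with residue field $k$. The closure of this place in a regular model is isomorphic to $\operatorname{Spec}\mathbb C[[t]]$. So the completed local ring of the model at its closed point is $\mathbb C[[t,f]]$ for some $f\in K'$.

Choose $j\geq1$ so that $f/t^j$ has a pole at each of the finitely many places where $t$ vanishes. Let $P$ be a point of $E$ with abscissa $f/t^j$, and put $L=K'(P)$. Where $t$ vanishes, $P$ lies in the kernel of reduction, which is divisible. All other places are good.

Let $\mathsf x(z)$ be Tate's abscissa function. The substitution $f=t^j\mathsf x(z)$ embeds $\mathbb C[[t,f]]$ in $\mathcal O(\mathcal A)$. It gives a dominant morphism to $C_{K'}$, and Tate's ordinate function lifts this morphism to $C_L$. ∎

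At a good place, reduction followed by valuation gives a surjection with divisible kernel
$$\tau_w:E(L_w)\to\kappa_w^*/t^{\mathbb Z}\to\tfrac1{n_w}\mathbb Z/\mathbb Z.$$
Let $r=a/n\in[\frac13,\frac23]$ be in lowest terms. The point $z=t^r$ of $\mathcal A$ maps to a good place $w_r$. Its residue field lies in $k(t^{1/n})$, and $P$ reduces to $t^r$. Hence $n_{w_r}=n$ and $\tau_{w_r}(P)=r$.

Put $A=\operatorname{Res}_{L/K}E_L$, so that $A(\mathbb A)=\prod_wE(L_w)$.

### 5.2. The second step forces integrality

**Proposition 5.2.** *Let $e\in A(\mathbb A)^\star$. There are an integer $\lambda\in\mathbb Z$ and an interval $I\subseteq[\frac13,\frac23]$ of positive length such that $\tau_{w_r}(e_{w_r})=\lambda r$ in $\mathbb Q/\mathbb Z$ for all rational $r\in I$.*

*Proof.* Let $G$ be the extension of $E_L$ by $\mathbb G_m$ corresponding to $P\in E(L)=\operatorname{Ext}^1(E_L,\mathbb G_m)$. Then $\operatorname{Res}_{L/K}G\to A$ is a qt-torsor. So $e$ has a lift $y=(y_w)$ orthogonal to the algebraic Brauer group.

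Choose a dense open $U\subseteq C_L$, consisting of good places, over which $y$ is integral. By (F2) and Shapiro's lemma, for each $N$ the Kummer classes $(y_w)_N$ come from the finite group $H^1(U,G[N])$. Passing to the limit gives a class $c\in H^1(\pi_1(U),TG)$ inducing the Kummer class of every $y_w$. Here $TG=\varprojlim G[N]$.

Choose a closed interval $I$ with rational endpoints such that the subannulus $\mathcal A_I$ maps into $U$. In residue characteristic zero, every finite étale cover of an annulus is split by adjoining roots of $t$ and $z$ [Ber, §6.3]. So $\pi_1(\mathcal A_I)=\hat{\mathbb Z}^2$. At the point $z=t^{a/n}$, the canonical generator of the absolute Galois group maps to $(n,a)$.

Over $\mathcal A_I$, the uniformization of the Poincaré bundle [BL] gives, with a suitable sign convention,
$$G=\mathbb G_m^2/(t,z)^{\mathbb Z}.$$
The first coordinate gives the map to $E$. So $TG$ has a basis $\varepsilon_0,\varepsilon_1,\varepsilon_2$ in which $(n,a)$ fixes $\varepsilon_1$ and $\varepsilon_2$ and sends $\varepsilon_0$ to $\varepsilon_0+n\varepsilon_1+a\varepsilon_2$.

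Represent $c$ by a cocycle on $\hat{\mathbb Z}^2$. Let $r=a/n\in I$ be in lowest terms. Represent the reduction of $y_{w_r}$ by a pair in $(\kappa_{w_r}^*)^2$, with orders $(i_r,j_r)\in\mathbb Z^2$. Then
$$c(n,a)\equiv i_r\varepsilon_1+j_r\varepsilon_2\pmod{\hat{\mathbb Z}\,(n\varepsilon_1+a\varepsilon_2)},\qquad\tau_{w_r}(e_{w_r})=i_r/n.\tag{8}$$

The $\varepsilon_0$-coordinate of $c$ is a homomorphism to $\hat{\mathbb Z}$ vanishing on two independent integer vectors, so it is zero. Therefore $c=\phi_1\varepsilon_1+\phi_2\varepsilon_2$ for linear forms $\phi_1,\phi_2$ over $\hat{\mathbb Z}$. Write $\phi_1(n,a)=\mu n+\lambda a$. By (8),
$$a\,\phi_1(n,a)-n\,\phi_2(n,a)=ai_r-nj_r\in\mathbb Z .$$
The left side is a binary quadratic form over $\hat{\mathbb Z}$ whose coefficient of $a^2$ is $\lambda$. It takes integer values at three pairwise non-proportional integer vectors. So a nonzero multiple of $\lambda$ lies in $\mathbb Z$. Since $\hat{\mathbb Z}/\mathbb Z$ is torsion-free, $\lambda\in\mathbb Z$. Finally, (8) gives $i_r\equiv\lambda a\pmod n$. ∎

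### 5.3. Descent allows profinite multiples

Let $\Delta_w$ be the maximal divisible subgroup of $E(L_w)$. The point $P$ has finite order in $E(L_w)/\Delta_w$. So $\lambda P$ is defined in this quotient for every $\lambda\in\hat{\mathbb Z}$.

As in Poonen's examples [Po], we use a fibration whose obstructions come from its base. The reduction to connected groups follows an idea of Demarche [Dem].

**Proposition 5.3.** *Let $X'\subset E_L\times\mathbb P^3_L$ be a smooth ample divisor and put $X=\operatorname{Res}_{L/K}X'$. Let $x\in X(\mathbb A)$ have image $e\in A(\mathbb A)$. Suppose there is $\lambda\in\hat{\mathbb Z}$ with $e_w\equiv\lambda P\pmod{\Delta_w}$ for all $w$. Then $x\in X(\mathbb A)^{\rm desc}$.*

*Proof.* Put $V=A\times\operatorname{Res}_{L/K}\mathbb P^3$. By the Lefschetz theorems and the Künneth formula, $\bar X\subset\bar V$ induces isomorphisms on $\pi_1$, $\operatorname{Pic}$ and $H^2(-,\mu_n)$. It therefore induces an isomorphism on $\operatorname{Br}$. By Hochschild–Serre, $H^2(V,S)=H^2(X,S)$ for every torus $S$.

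Also $D_V\cong D_X$ and $V(K)\ne\emptyset$, so the elementary obstruction of $X$ vanishes. Hence
$$H^2(K,S)\to H^2(K(X),S)\ \text{ is injective}\tag{9}$$
for every torus $S$ [BCTS, Lemmas 2.1(iii), 2.2(i)].

For $n\geq1$, write $\lambda=m+n\lambda'$ with $m\in\mathbb Z$ and $\lambda'\in\hat{\mathbb Z}$. Let $\rho_n:A\to A$ be the map $e'\mapsto mP+ne'$. Since the $\Delta_w$ are divisible, $e=\rho_n(e')$ for some $e'$ with $e'_w\equiv\lambda'P$. So $x$ lifts to the pullback of $X$ by $\rho_n$, and this lift again satisfies our hypotheses. To show that $x$ survives a given $G$-torsor $Y\to X$, we may therefore pull back by finitely many such maps.

*Reduction to connected groups.* Since $\pi_1(\bar X)=\pi_1(\bar A)$, a suitable pullback makes the finite torsor $Y/G^\circ$ geometrically trivial. It then comes from a class $\sigma\in H^1(K,G/G^\circ)$.

Embed $G$ in ${\rm GL}_N$, and let $W$ be the twist of ${\rm GL}_N/G^\circ$ by $\sigma$. This is a homogeneous space of ${\rm GL}_N$ with connected stabilizers. It has a point over a field $F\supseteq K$ exactly when $\sigma_F$ lifts to $H^1(F,G)$. In particular $W(K(X))\neq\emptyset$. By (9) and (F5), $W(K)\neq\emptyset$.

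After twisting by a lift of $\sigma$, the torsor $Y$ is induced from a torsor under the identity component. So we may assume that $G$ is connected. We may also assume that $G$ is reductive, since the unipotent radical does not affect $H^1$ over fields of characteristic zero.

*The connected reductive case.* Take $S$ and $Q$ as in (F5). The boundary of $[Y]$ is a class $\gamma\in H^2(X,S)$ that dies in $H^2(X,Q)$. Extend $\gamma$ to $V$ and restrict it to $A\times\{\mathrm{pt}\}$. This gives $\gamma_0\in H^2(A,S)$, which dies in $H^2(A,Q)$.

Any two $K_v$-points of $\operatorname{Res}_{L/K}\mathbb P^3$ are joined by an affine line, and classes in $H^2(-,S)$ on an affine line are constant. So $\gamma(x_v)=\gamma_0(e_v)$ for all $v$.

The class $\gamma_0$ is torsion, so it comes from $H^2(A,S[n])$ for some $n$. The map $\rho_n^*$ kills $H^q(\bar A,S[n])$ for $q=1,2$. By Hochschild–Serre, after two such pullbacks $\gamma_0$ comes from a class $c\in H^2(K,S)$. This class dies in $H^2(K,Q)$ because $A(K)\ne\emptyset$.

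By (F5) over $K$, $c$ is the boundary of a class in $H^1(K,G)$. By (F5) over $K_v$, that class localizes to $[Y_{x_v}]$ for every $v$. ∎

### 5.4. The variety

Put
$$\mathcal N=(x_0^2-tx_1^2)^2-t(x_2^2-tx_3^2)^2,\qquad p_\pm=(\pm\sqrt t:1:0:0),\qquad p_0=(0:0:0:1).$$

**Lemma 5.4.** *There is a smooth ample divisor $X_0\subset E\times\mathbb P^3$ over $k$ with the following properties.*

*(i) It contains $E\times\{p_\pm\}$ and $(0,p_0)$.*

*(ii) If $k'/k$ has odd degree, every point of $X_0(k')$ projects into the kernel of reduction of $E(k')$.*

*Proof.* Consider the forms $R=u_0g_0+u_1g_1+u_2g_2$, where the $g_i$ are quartics vanishing at $p_\pm$ and $g_1(p_0)=0$. The base locus of this linear system is the set in (i).

A general member is smooth off the base locus, by Bertini's theorem. It is smooth along the base locus as well. Indeed, for general $g_i$ the three differentials $dg_i$ are independent at $p_\pm$, and $dg_1(p_0)\ne0$.

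Fix a smooth member $R$ with coefficients in $\mathbb C[[t]]$. The form $u_2\mathcal N$ belongs to the same system. So for all sufficiently large $M\ge4$, the divisor
$$X_0:\quad u_2\,\mathcal N+t^MR=0$$
is smooth and satisfies (i).

Over an extension of odd degree, $\operatorname{val}(\alpha^2-t\beta^2)=\min(2\operatorname{val}\alpha,\,1+2\operatorname{val}\beta)$. Hence $\operatorname{val}\mathcal N\le3$ on primitive integral vectors. In primitive coordinates, the equation of $X_0$ forces $\operatorname{val}u_2>0$. The equation of $E$ then forces $\operatorname{val}u_0>0$. This proves (ii). ∎

*Proof of Theorem 2.* Define
$$X'=\{(e,p)\in E_L\times\mathbb P^3_L:\ (2e-P,\,p)\in X_0\},\qquad X=\operatorname{Res}_{L/K}X'.$$
The divisor $X'$ is smooth and ample, being a finite étale pullback of $X_{0,L}$. If $K=k(E)$, then $X=X'$ is a threefold.

Suppose that $X(\mathbb A)^\star$ contains a point, with image $e\in A(\mathbb A)^\star$. Take $\lambda\in\mathbb Z$ and $I$ from Proposition 5.2. Let $r\in I$ have odd denominator $n$. Applying Lemma 5.4(ii) over $\kappa_{w_r}$ gives
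$$0=\tau_{w_r}(2e_{w_r}-P)=(2\lambda-1)r\quad\text{in }\mathbb Q/\mathbb Z.$$
So $n$ divides the nonzero integer $2\lambda-1$. This is impossible for large $n$. Therefore $X(\mathbb A)^{\rm tor,tor}\subseteq X(\mathbb A)^\star=\emptyset$.

Now let $\lambda\in\hat{\mathbb Z}=\prod_\ell\mathbb Z_\ell$ have component $0$ at $2$ and component $\frac12$ at every odd prime. We define $x_w\in X'(L_w)$ as follows.

* If $P$ has odd order modulo $\Delta_w$, then $2\lambda P\equiv P$. Choose $e_w\equiv\lambda P$ with $2e_w=P$, and put $x_w=(e_w,p_0)$.
* Otherwise $w$ is good and $n_w$ is even, so $\sqrt t\in L_w$. Choose any $e_w\equiv\lambda P$, and put $x_w=(e_w,p_+)$.

Since $X$ is projective, $(x_w)$ is an adelic point. By Proposition 5.3 it lies in $X(\mathbb A)^{\rm desc}$. ∎

## 6. Proof of Theorem 3

### 6.1. Lifting to finite covers

Lemma 6.1 adapts the Weil restriction argument of Stoll [St] and Skorobogatov [Sk]. Lemma 6.2 replaces Stoll's use of the Chebotarev density theorem, which is not available here.

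For a finite $K$-group $F$, the map $H^1(K,F)\to\prod_vH^1(K_v,F)$ has finite fibres. After twisting and passing to a splitting field $L$, this follows from the topological finite generation of $\pi_1(C_L)$. The latter follows from Riemann's existence theorem in type (a); for type (b) see [GM].

Let $\mathcal M$ be the class of products of a torus and a finite commutative group.

**Lemma 6.1.** *Suppose that $x\in X(\mathbb A)$ survives all torsors under groups whose identity component is a torus. Let $Y\to X$ be a torsor under a finite group $F$. Then $x$ lifts to a point of some $Y^\sigma(\mathbb A)$ that survives all torsors under groups in $\mathcal M$.*

*Proof.* Let $P_1,\dots,P_r$ be the $F$-torsors over $K$, up to isomorphism, that are isomorphic to $Y_{x_v}$ for every $v$. The corresponding twists of $Y$ are $Y_i=\operatorname{Isom}(P_i,Y)$. The lifts of $x$ to $Y_i(\mathbb A)$ form a product of finite sets, which is compact.

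The lifts surviving a given torsor under a group in $\mathcal M$ form a closed subset. For a torus $T$, this holds because $H^1(\mathcal O_v,T)=0$ for almost all $v$. For a finite commutative group, it holds because only finitely many global classes can occur, by (F2).

Suppose the lemma is false. By compactness, for each $i$ there is a single torsor $Z_i\to Y_i$, under some $M_i\in\mathcal M$, that no lift of $x$ survives.

Consider the stack of tuples $(P,(\mathcal Z_i)_i)$, where $P$ is an $F$-torsor and $\mathcal Z_i$ is an $M_i$-torsor over $\operatorname{Isom}(P_i,P)$. Every tuple is étale locally trivial. The trivial tuple has automorphism group
$$H=\Big(\prod_i\operatorname{Res}_{P_i/K}M_i\Big)\rtimes F.$$
So tuples are the same as $H$-torsors, and $H^\circ$ is a torus.

The point $x$ therefore survives the $H$-torsor $(Y,(Z_i)_i)$. This gives a tuple $(P,(\mathcal Z_i)_i)$ over $K$, together with isomorphisms $\theta_v$ from it to the fibres at the $x_v$. For some $i$ there is a $K$-isomorphism $\iota:P_i\to P$. Put $y_v=\theta_v\circ\iota\in Y_i(K_v)$.

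The fibre of $Z_i$ at $y_v$ is the localization of the $K$-torsor $\iota^*\mathcal Z_i$. So $(y_v)$ is a lift of $x$ surviving $Z_i$, a contradiction. ∎

**Lemma 6.2.** *Let $Y$ be a smooth $K$-variety, not necessarily connected. If $y\in Y(\mathbb A)$ survives all finite commutative torsors, then all the $y_v$ lie on one geometrically connected component of $Y$.*

*Proof.* Let $\operatorname{Spec}A$ be the scheme of connected components of $Y$. Each $y_v$ determines a place $w(v)$ of $A$ of local degree one over $v$. By the Merkurjev–Suslin theorem, every $\alpha\in\operatorname{Br}A$ is a sum of symbols. Since $y$ survives the Kummer torsors of their entries, (F1) gives
$$\sum_v{\rm inv}_{w(v)}\alpha=0.$$

Let $L$ be the factor of $A$ containing $w(v_0)$ for some $v_0$. Suppose that a place $w'$ of $L$ is not of the form $w(v)$. By (F1), there is a class in $\operatorname{Br}L$ with invariant $\frac12$ at $w(v_0)$ and $w'$, and $0$ elsewhere. This contradicts the displayed equality.

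So above each $v$, the field $L$ has exactly one place, namely $w(v)$, and it has degree one. Hence $L=K$, and all the $y_v$ lie on the corresponding component. ∎

### 6.2. Proof of Theorem 3(a)

Write $\bar X=\bar G/\bar H$. Choose a Galois finite étale cover $Y\to X$, with group $F$, whose geometric components dominate $\bar G/\bar H^\circ$. By Lemmas 6.1 and 6.2, some twist of $Y$ has a geometrically connected component $Y_0$ with $Y_0(\mathbb A)^{\rm tor}\ne\emptyset$.

We show that $Y_0$ is a homogeneous space with connected stabilizers. Let $G'\to G$ be the central $K$-isogeny corresponding to the subgroup $|F|\cdot\pi_1(\bar G)$, and let $\mu$ be its kernel. By the Künneth formula for $\pi_1$, the map $\bar G'\times\bar Y_0\to\bar X$ has a unique lift to $\bar Y_0$ that is the identity on $\{1\}\times\bar Y_0$.

By uniqueness, this lift is an action, it is defined over $K$, and it makes $\bar Y_0\to\bar G/\bar H^\circ$ equivariant. Its orbits are open, so it is transitive.

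Let $H'$ be the stabilizer of a point above the base point of $\bar G/\bar H^\circ$. It maps into $\bar H^\circ$ and has the same dimension. Thus $H'=H'^\circ\cdot(H'\cap\mu)$. The group $H'\cap\mu$ is the kernel of the action of $\mu$, so it is defined over $K$. Under $G'/(H'\cap\mu)$, the stabilizers are connected.

By Lemma 2.1 and (F5), $Y_0(K)\neq\emptyset$. Hence $X(K)\ne\emptyset$. ∎

### 6.3. Proof of Theorem 3(b)

Over number fields, perfect stabilizers are used in a related way by Linh and Wang [LW].

Let $H$ be the perfect group $6.A_6$, and let $c$ generate its centre. The element $c$ is not a commutator [Bl]. This can be checked with Frobenius's formula, since
$$\sum_\chi\frac{\chi(c)}{\chi(1)}=7-6+5(\zeta_3+\bar\zeta_3)+4(\zeta_6+\bar\zeta_6)=0.$$

Let $\nu$ be the valuation of a component of the closed fibre of a regular model of $K$. Local parameters $a,b\in K$ at a general point of this component give an embedding $K_\nu\subset F=\mathbb C((a))((b))$. Put $\alpha=(a)_6\cup(b)_6\in H^2(K,\mathbb Z/6)$.

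By weak approximation and Krasner's lemma, there is an extension $L/K$ of degree 6 that splits at $\nu$ and has local degree 6 at the finitely many places where $\alpha_v\ne0$. Then $L$ embeds in $F$, and $\alpha$ vanishes at every place of $L$.

Push the central extension of $\operatorname{Gal}(\bar L/L)$ defined by $\alpha_L$ out along $\mathbb Z/6\to H$, $1\mapsto c$. By [DLA, Cor. 3.3], the resulting extension is the Springer class of a homogeneous space $X'$ of some ${\rm SL}_{N,L}$, with geometric stabilizer $H$. The space $X'$ has a point over a field exactly when the extension splits over that field.

The extension splits over every $L_w$. Over $F$, the absolute Galois group is $\hat{\mathbb Z}^2$. Its two generators have lifts that centralize $H$ and have commutator $c^{\pm1}$. A splitting would therefore express $c$ as a commutator in $H$. So $X'(F)=\emptyset$, and $X'(L)=\emptyset$.

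Put $X=\operatorname{Res}_{L/K}X'$, so that $X(K)=\emptyset$. The variety $X$ has points over every $K_v$. It has integral points at almost all $v$ by Hensel's lemma, because homogeneous spaces of connected linear groups over $\kappa_v$ have rational points [Se, III.2.4]. So $X(\mathbb A)\neq\emptyset$.

The geometric stabilizer $H^6$ is perfect, so $\bar K[X]^*=\bar K^*$ and $\operatorname{Pic}\bar X=0$. Thus every qt-torsor over $X$ is trivial, and $\operatorname{Br}_1X$ consists of constants. It follows that $X(\mathbb A)^\star=X(\mathbb A)$. By Theorem 1, $X(\mathbb A)^{(n)}=X(\mathbb A)$ for all $n$. ∎

## References

* [BCTS] M. Borovoi, J.-L. Colliot-Thélène, A. Skorobogatov, *The elementary obstruction and homogeneous spaces*, Duke Math. J. 141 (2008).
* [Ber] V. Berkovich, *Étale cohomology for non-Archimedean analytic spaces*, Publ. Math. IHÉS 78 (1993).
* [Bl] H. Blau, *A fixed-point theorem for central elements in quasisimple groups*, Proc. Amer. Math. Soc. 122 (1994).
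* [BL] S. Bosch, W. Lütkebohmert, *Degenerating abelian varieties*, Topology 30 (1991).
* [Cao] Y. Cao, *Sous-groupe de Brauer invariant et obstruction de descente itérée*, Algebra Number Theory 14 (2020).
* [CT] J.-L. Colliot-Thélène, *Résolutions flasques des groupes linéaires connexes*, J. reine angew. Math. 618 (2008).
* [CTH] J.-L. Colliot-Thélène, D. Harari, *Dualité et principe local-global pour les tores sur une courbe au-dessus de $\mathbb C((t))$*, Proc. London Math. Soc. 110 (2015).
* [CTS] J.-L. Colliot-Thélène, J.-J. Sansuc, *La descente sur les variétés rationnelles, II*, Duke Math. J. 54 (1987).
* [Dem] C. Demarche, *Obstruction de descente et obstruction de Brauer–Manin étale*, Algebra Number Theory 3 (2009).
* [DLA] C. Demarche, G. Lucchini Arteche, *Le principe de Hasse pour les espaces homogènes : réduction au cas des stabilisateurs finis*, Compos. Math. 155 (2019).
* [GL] F. Gambardella, Nguyễn Mạnh Linh, *Iterated toric descent obstruction and homogeneous spaces over geometric global fields*, arXiv:2610.41573.
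* [GM] A. Grothendieck, J. Murre, *The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme*, Lecture Notes in Math. 208 (1971).
* [HSk] D. Harari, A. Skorobogatov, *Descent theory for open varieties*, LMS Lecture Note Ser. 405 (2013).
* [HSt] D. Harari, J. Stix, *Descent obstruction and fundamental exact sequence*, arXiv:1005.1302.
* [HW] Y. Harpaz, O. Wittenberg, *Zéro-cycles sur les espaces homogènes et problème de Galois inverse*, J. Amer. Math. Soc. 33 (2020).
* [ILA] D. Izquierdo, G. Lucchini Arteche, *Local-global principles for homogeneous spaces over some two-dimensional geometric global fields*, J. reine angew. Math. 781 (2021).
* [Ill] L. Illusie, *An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic étale cohomology*, Astérisque 279 (2002).
* [Izq] D. Izquierdo, *Dualité et principe local-global pour les anneaux locaux henséliens de dimension 2*, Algebr. Geom. 6 (2019); see also arXiv:1605.01289.
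* [KN] K. Kato, C. Nakayama, *Log Betti cohomology, log étale cohomology, and log de Rham cohomology of log schemes over $\mathbb C$*, Kodai Math. J. 22 (1999).
* [LW] Nguyễn Mạnh Linh, T. Wang, *Zero-cycles and the algebraic Brauer–Manin obstruction on homogeneous spaces*, arXiv:2611.39009.
* [Po] B. Poonen, *Insufficiency of the Brauer–Manin obstruction applied to étale covers*, Ann. of Math. 171 (2010).
* [Se] J.-P. Serre, *Cohomologie galoisienne*, 5th ed., Lecture Notes in Math. 5 (1994).
* [Sk] A. Skorobogatov, *Descent obstruction is equivalent to étale Brauer–Manin obstruction*, Math. Ann. 344 (2009).
* [St] M. Stoll, *Finite descent obstructions and rational points on curves*, Algebra Number Theory 1 (2007).
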